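\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Newt}{\operatorname{Newt}}

\begin{document}

\title[Birational Models of Fano Varieties and Adjoint Divisors]{Linear Bounds for Birational Models of Fano Varieties and for Adjoint Divisors}
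\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 14J45; Secondary: 14E30, 14C20, 14M25, 14M27}
\keywords{Adjoint ring, Complexity, Fano variety, Picard number, Spherical variety}

\begin{abstract}
We show that on any birational contraction of a Fano manifold of dimension \(n\), a log Calabi-Yau boundary has at most \(4n-2\) components of coefficient one. Hence the Picard numbers of its toric and spherical models are bounded linearly in \(n\). We also prove a Carath\'eodory theorem for adjoint divisors: if \(L\) is ample and Cartier, \((X,B)\) is log canonical, and \(K_X+L+B\) is pseudo-effective, then \(B\) can be decreased until its coefficients sum to at most \(n\) without losing pseudo-effectivity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The ground field is \(\CC\), and boundaries have rational coefficients.

The generalised Mukai conjecture of Bonavero, Casagrande, Debarre, and Druel~\cite{BCDD} predicts that a smooth Fano variety \(X\) of dimension \(n\), Picard number \(\rho_X\), and pseudo-index \(\iota_X\) satisfies \((\iota_X-1)\rho_X\le n\). Gagliardi, Hofscheier, and Pearson~\cite{GHP} proved it for spherical varieties, and a general proof has since been given in~\cite{OpenAI}. The inequality is empty when \(\iota_X=1\). What is expected in that case is the following.

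\begin{question}[{\cite{Debarre}, see also \cite[Introduction]{C08}}]\label{Debarre}
Does every smooth Fano variety of dimension \(n\) satisfy \(\rho_X\le 9n/2\)?
\end{question}

The answer is positive for \(n\le4\), the case of fourfolds being due to Casagrande~\cite{C24}. For toric varieties, Voskresenskij and Klyachko~\cite{VK} found a quadratic bound. The sharp bound \(2n\) was obtained by Casagrande~\cite{C06} for \(\QQ\)-factorial Gorenstein toric Fano varieties, and by He and Nill~\cite{HN} without \(\QQ\)-factoriality.

The argument of~\cite{GHP} measures a Fano variety by its boundaries. For an effective \(\QQ\)-divisor \(D\), let \(d(D)\) be the sum of its coefficients. A log canonical pair \((Y,D)\) with \(D\ge0\) and \(K_Y+D\sim_\QQ0\) is called \emph{log Calabi-Yau}. Such a pair satisfies Shokurov's inequality
\begin{equation}\label{eq:Shokurov}
 d(D)\le \dim Y+\rk\Cl(Y)
\end{equation}
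by~\cite{BMSZ}. The infimum over \(D\) of the difference of the two sides is the \emph{absolute complexity} \(\gamma(Y)\). If \(\gamma(Y)\) is small, then a bound for \(d(D)\) which involves only the dimension gives a bound for the Picard number.

This paper contains two bounds of that type. The first applies simultaneously to all birational contractions of a Fano variety. Here a \emph{birational contraction} is a birational map onto a normal projective variety whose inverse contracts no divisor.

\begin{thm}\label{thm:models}
Let \(X\) be a \(\QQ\)-factorial Gorenstein Fano variety of dimension \(n\) with klt singularities, and let \(X\dashrightarrow Y\) be a birational contraction. If \((Y,D)\) is a log Calabi-Yau pair, then at most \(4n-2\) components of \(D\) have coefficient one.
\end{thm}

The variety \(Y\) need not be Fano or Gorenstein, and \(D\) need not come from a log Calabi-Yau boundary on \(X\). The bound is attained for \(n\le2\). Its linear order of growth is optimal, since products of toric del Pezzo surfaces have up to \(3n\) boundary components.

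\begin{cor}\label{cor:Picard}
Let \(X\dashrightarrow Y\) be as in Theorem~\ref{thm:models}.
\begin{enumerate}
\item If \(Y\) is toric, then \(\rk\Cl(Y)\le3n-2\).
\item If \(Y\) is \(\QQ\)-Gorenstein and spherical of rank \(\rk Y\), then \(\rk\Cl(Y)\le4n-2-\rk Y\).
\item If \(Y\) is a klt Fano variety with \(\gamma(Y)\le c\), then \(\rk\Cl(Y)\le3n+C\), where \(C\) depends only on \(c\).
\end{enumerate}
\end{cor}

No group is assumed to act on \(X\). The main step is to build a replacement for the fan of a toric Fano variety out of monomial valuations on the Cox ring of \(Y\). We then count rays as in the toric case. The use of a special facet and of levels comes from~\cite{Nill,C06,Obro}. The use of Steinitz's theorem, with one new ray for each adjacent facet, follows He and Nill~\cite{HN}, who build on~\cite{Debarre,Eikelberg}. Passing to the Cox ring to study complexity is the method of~\cite{BMSZ}.

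\subsection{Adjoint divisors}
The second bound needs no Fano hypothesis. Both bounds come from the integrality of an ample divisor, but their proofs are independent.

\begin{thm}\label{thm:adjoint}
Let \(X\) be a \(\QQ\)-factorial klt projective variety of dimension \(n\), let \(L\) be an ample Cartier divisor, and let \((X,B)\) be log canonical with \(B\ge0\). Then the adjoint ring
\[
 \bigoplus_{m\ge0}H^0\big(X,m(K_X+L)+\lfloor mB\rfloor\big)
\]
is a finite module over the subring
\[
 \bigoplus_{m\ge0}\ \sum_{\substack{0\le G\le mB\\ d(G)\le nm}}H^0\big(X,m(K_X+L)+G\big),
\]
where \(G\) runs through integral divisors.
\end{thm}

This may be compared with Leinartas' partial fraction decomposition~\cite{Leinartas}, which writes a rational function of \(n\) variables as a sum of fractions with at most \(n\) distinct factors in each denominator. For a \(\QQ\)-factorial Gorenstein klt Fano variety and \(L=-K_X\), the theorem is itself a statement about the poles of rational functions.

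\begin{cor}[Carath\'eodory theorem for adjoint divisors]\label{cor:Caratheodory}
In the setting of Theorem~\ref{thm:adjoint}, suppose that \(K_X+L+B\) is pseudo-effective. Then there is a \(\QQ\)-divisor \(B'\) with
\[
 0\le B'\le B\qquad\text{and}\qquad d(B')\le n,
\]
such that \(K_X+L+B'\) is \(\QQ\)-linearly equivalent to an effective divisor.

If \(x\) is a point outside the stable base locus of \(K_X+L+B\), then we may require that \(B'=B\) near \(x\), and that \(x\) lies outside the stable base locus of \(K_X+L+B'\).
\end{cor}

The constant \(n\) is optimal in every dimension. When \(K_X+L+B\equiv0\), the corollary forces \(B'=B\), so that \(d(B)\le n\). In other words, the class group drops out of~\eqref{eq:Shokurov}. For log Fano manifolds with reduced snc boundary this special case is known; see~\cite{LM}.

\begin{rem}
These results fall short of answering Question~\ref{Debarre}. Theorem~\ref{thm:models} says nothing about the number of divisors contracted by \(X\dashrightarrow Y\), so it bounds \(\rho_X\) only when that number and \(\gamma(Y)\) are under control. Nor do we settle the question in~\cite[Section~3.4]{GHP}, which asks for boundaries with \emph{large} coefficient sum.
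\end{rem}

Sections~\ref{sec:alpha} and~\ref{sec:models} prove Theorem~\ref{thm:models}, Section~\ref{sec:adjoint} proves Theorem~\ref{thm:adjoint}, and Section~\ref{sec:examples} contains examples.

\section{Defining the function \texorpdfstring{\(\alpha\)}{alpha}}\label{sec:alpha}
All valuations are trivial on \(\CC\). Let \(w\) be a valuation of the function field of a projective variety, and let \(G\) be a \(\QQ\)-Cartier divisor. We define \(w(G)\) by evaluating \(w\) on a local equation of a Cartier multiple of \(G\) at the centre of \(w\), and dividing by that multiple.

Let \(\varphi\colon X\dashrightarrow Y\) and \(D\) be as in Theorem~\ref{thm:models}, and fix a Cartier divisor \(L\sim-K_X\). If \((X,\Delta)\) is log Calabi-Yau, then \(K_Y+\varphi_*\Delta\sim_\QQ0\). By the negativity lemma, \((X,\Delta)\) and \((Y,\varphi_*\Delta)\) have the same discrepancies. Taking \(\Delta\) general shows that \(Y\) is of Fano type. We replace \(Y\) by a small \(\QQ\)-factorialisation~\cite{BCHM} and \(D\) by its strict transform.

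Let \(\widehat Y\) be the spectrum of the Cox ring of \(Y\). An effective integral divisor \(G\) on \(Y\) has a canonical section \(x_G\in\CC[\widehat Y]\), and these sections span \(\CC[\widehat Y]\). Ratios of sections of equal degree form the field \(\CC(Y)=\CC(X)\). We use two known results.

\begin{thm}[{\cite{BCHM,KO,Braun}, see also \cite[Lemma~4.2]{Moraga}}]\label{thm:Cox}
The scheme \(\widehat Y\) is a normal Gorenstein affine variety of dimension \(n+\rk\Cl(Y)\). If \((Y,\sum a_PP)\) is log Calabi-Yau, then \((\widehat Y,\sum a_P\divv x_P)\) is log canonical.
\end{thm}

\begin{lemma}[{\cite[Section~2.4]{BMSZ}}]\label{lem:local}
Let \((V,S_1+\dots+S_r)\) be a log canonical germ at a closed point, where \(K_V\) is Cartier and the \(S_t\) are effective Cartier divisors through that point. Then \(r\le\dim V\), and the pair is log smooth if equality holds.
\end{lemma}

Write \(D=D_1+\dots+D_r+D'\), where \(D_1,\dots,D_r\) are the components of coefficient one. We may assume that \(r\ge1\). Set \(x_t\coloneqq x_{D_t}\), and let \(E_t\subset X\) be the strict transform of \(D_t\).

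The functions \(x_1,\dots,x_r\) all vanish at the vertex of \(\widehat Y\). Let \(Z\) be an irreducible component of their common zero locus. It has codimension at most \(r\). Applying Lemma~\ref{lem:local} to a general slice transverse to \(Z\), we find that
\begin{equation}\label{eq:dimZ}
 \dim Z=n+\rk\Cl(Y)-r,
\end{equation}
and that \(x_1,\dots,x_r\) is a regular system of parameters of \(\OO\coloneqq\OO_{\widehat Y,Z}\).

Each non-zero \(s\in\OO\) therefore has a Newton polyhedron \(\Newt(s)\subseteq\RR^r_{\ge0}\), with finitely many vertices, all integral. Each \(c\in\RR^r_{\ge0}\) defines a monomial valuation
\[
 v_c(s)\coloneqq\min\{\langle a,c\rangle\mid a\in\Newt(s)\},
\]
whose log discrepancy is \(|c|\coloneqq c_1+\dots+c_r\). We write \(e_1,\dots,e_r\) for the standard basis of \(\RR^r\), and \(\one\) for its sum.

For a \(\QQ\)-divisor \(G=\sum g_PP\) on \(Y\), put \(v_c(G)\coloneqq\sum g_Pv_c(x_P)\). Theorem~\ref{thm:Cox} gives
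\begin{equation}\label{eq:lc}
 v_c(\Delta)\le|c|\qquad\text{for every log Calabi-Yau pair }(Y,\Delta).
\end{equation}

\begin{defin}
Let \(w_c\) be the restriction of \(v_c\) to \(\CC(X)\). For a \(\QQ\)-divisor \(G\) on \(X\), set
\[
 \beta_c(G)\coloneqq v_c(\varphi_*G)-w_c(G),
\]
where \(w_c(G)\) is computed on \(X\). Finally, set
\[
 \alpha(c)\coloneqq|c|-\beta_c(L).
\]
\end{defin}

The number \(w_c(G)\) exists because \(X\) is \(\QQ\)-factorial. The two terms in \(\beta_c(G)\) agree when \(G\) is principal. Hence \(\beta_c\) is a linear form on \(\Cl(X)_\QQ\).

\section{The linear bound for birational models}\label{sec:models}

\subsection{Properties of \texorpdfstring{\(\alpha\)}{alpha}}
We first show that \(\alpha\) behaves like the anticanonical support function of a Gorenstein toric Fano variety.

\begin{prop}\label{prop:alpha}
The function \(\alpha\) is the maximum of finitely many rational linear forms on \(\RR^r_{\ge0}\). Call its maximal domains of linearity \emph{chambers}, and let \(\ell_\sigma\) be the linear form which agrees with \(\alpha\) on the chamber \(\sigma\). Then:
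\begin{enumerate}
\item for every \(G\), the function \(c\mapsto\beta_c(G)\) is continuous, and it is rational and linear on each chamber;
\item each \(\ell_\sigma\) has integer coefficients;
\item \(w_{e_t}=\ord_{E_t}\) and \(\alpha(e_t)=1\) for all \(t\);
\item \(\alpha(c)\ge0\), and equality implies that \(w_c\) is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that \(|G|\) is basepoint free, and choose \(G_0,\dots,G_n\in|G|\) without a common point. We have \(v_c(\varphi_*G_j)=\beta_c(G)+w_c(G_j)\) and \(\min_jw_c(G_j)=0\). Thus
\begin{equation}\label{eq:min}
 \beta_c(G)=\min_jv_c(x_{\varphi_*G_j}).
\end{equation}
So for every ample \(\QQ\)-divisor \(G\), the function \(\beta_c(G)\) is a minimum of finitely many rational linear forms in \(c\). Taking \(G=L\) gives the first assertion.

(1) For small rational \(\varepsilon>0\), both \(L+\varepsilon G\) and \(L-\varepsilon G\) are ample. The concave functions \(\beta_c(L\pm\varepsilon G)\) have sum \(2\beta_c(L)\), which is linear on each chamber. Hence both are linear there, and so is \(\beta_c(G)\).

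(2) Choose \(c\in\sigma\) whose coordinates are linearly independent over \(\QQ\). The value group of \(v_c\) is \(\sum\ZZ c_t\). It contains \(v_c(\varphi_*L)\). Since \(L\) is Cartier, it also contains \(w_c(L)\). Thus \(\ell_\sigma(c)\in\sum\ZZ c_t\), and the rational coefficients of \(\ell_\sigma\) are integers.

(3) The valuation \(v_{e_t}\) is the order of vanishing along a component of \(\divv x_t\). It takes the value \(1\) on \(x_t\), and \(0\) on \(x_P\) for every prime divisor \(P\ne D_t\). Hence \(w_{e_t}=\ord_{E_t}\) and \(\beta_{e_t}=0\).

(4) Let \((X,\Delta)\) be log Calabi-Yau. By~\eqref{eq:lc},
\[
 \alpha(c)=|c|-v_c(\varphi_*\Delta)+w_c(\Delta)\ge w_c(\Delta)\ge0.
\]
If \(w_c\) is non-trivial, its centre is a proper subvariety of \(X\). As \(X\) is klt and \(L\) is ample, we can choose \(\Delta\) with support containing this centre. Then \(\alpha(c)>0\).
\end{proof}

Next we show that \(\alpha\) depends on at most \(n\) linear combinations of the \(r\) variables. We identify linear forms on \(\RR^r\) with their coefficient vectors.

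\begin{prop}\label{prop:M}
There is a subspace \(M\subseteq\RR^r\) of dimension at most \(n\) which contains every \(\ell_\sigma\), and such that \(\alpha(c)=0\) implies \(c\perp M\).
\end{prop}

\begin{proof}
Let \(\Lambda\subseteq\Cl(Y)_\RR\) be spanned by the classes of the effective divisors \(G\) with \(x_G|_Z\ne0\). Put
\[
 M\coloneqq\Big\{a\in\RR^r\ \Big|\ \sum a_t[D_t]\in\Lambda\Big\}.
\]
The torus \(T\) with character lattice \(\Cl(Y)/\text{torsion}\) acts on \(\widehat Y\). Being connected, it preserves \(Z\). Non-zero eigenfunctions on \(Z\) with linearly independent weights are algebraically independent, so \(\dim\Lambda\le\dim Z\). The subtorus \(T_0\subseteq T\) annihilated by \(\Lambda\) acts trivially on \(Z\).

Let \(G\) be an effective integral divisor on \(Y\), and let \(a\) be a vertex of \(\Newt(x_G)\). For a suitable \(c\in\RR^r_{>0}\), the initial form of \(x_G\) in \(\operatorname{gr}_{v_c}\OO=\CC(Z)[x_1,\dots,x_r]\) is a non-zero \(\CC(Z)\)-multiple of \(x^a\). Comparing \(T_0\)-weights gives
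\begin{equation}\label{eq:weights}
 [G]\equiv\sum a_t[D_t]\pmod\Lambda.
\end{equation}
In particular, \(\RR^r\to\Cl(Y)_\RR/\Lambda\) is surjective. By~\eqref{eq:dimZ},
\[
 \dim M=r-\rk\Cl(Y)+\dim\Lambda\le n.
\]

Applying~\eqref{eq:lc} to \(D\) with \(c=\one\) gives \(v_\one(D')=0\). Hence \([D']\in\Lambda\), that is, \([-K_Y]\equiv\sum[D_t]\) modulo \(\Lambda\). By~\eqref{eq:min}, each \(\ell_\sigma\) has the form \(\one-a/m\), where \(a\) is a vertex of \(\Newt(x_G)\) for some \(G\in|{-mK_Y}|\). So \(\ell_\sigma\in M\) by~\eqref{eq:weights}.

Finally, let \(\alpha(c)=0\). Then \(w_c\) is trivial, so \(G\mapsto v_c(G)\) descends to a linear form on \(\Cl(Y)_\RR\). This form vanishes on \(\Lambda\) and sends \([D_t]\) to \(c_t\). Therefore \(c\perp M\).
\end{proof}

\subsection{Counting rays in adjacent chambers}
Two chambers are \emph{adjacent} if they meet in codimension one. The next lemma takes the place of simpliciality. Its toric model is~\cite[Section~2.2]{HN}.

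\begin{lemma}\label{lem:count}
Let \(\sigma\) be a chamber, and let \(\sigma_1,\dots,\sigma_p\) be chambers adjacent to it. Then \(\sigma\cup\sigma_1\cup\dots\cup\sigma_p\) contains at most \(n+p\) of the vectors \(e_t\).
\end{lemma}

\begin{proof}
Consider the map
\[
 \Phi(c)\coloneqq\big(w_c(E_t)\big)_{t=1}^r=\big(c_t-\beta_c(E_t)\big)_{t=1}^r.
\]
By Proposition~\ref{prop:alpha}, it is continuous, it fixes each \(e_t\), and on each chamber \(\tau\) it agrees with a rational linear map \(\Phi_\tau\).

Take \(c\in\sigma\) with coordinates linearly independent over \(\QQ\). The rank of \(\Phi_\sigma\) equals the dimension of the \(\QQ\)-span of the numbers \(w_c(E_t)\). A valuation of \(\CC(X)\) has rational rank at most \(n\), so \(\rk\Phi_\sigma\le n\).

Each difference \(\Phi_{\sigma_j}-\Phi_\sigma\) vanishes on a hyperplane, so it has rank at most one. Hence the image of \(\sigma\cup\sigma_1\cup\dots\cup\sigma_p\) under \(\Phi\) spans a space of dimension at most \(n+p\). This space contains all the vectors \(e_t\) in question, and they are linearly independent.
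\end{proof}

\subsection{Proof of the linear bound}
We use Steinitz's theorem~\cite{Steinitz}: a finite set which generates \(\RR^k\) as a convex cone contains a subset of at most \(2k\) elements with the same property.

\begin{proof}[Proof of Theorem~\ref{thm:models}]
By Proposition~\ref{prop:alpha}, for every chamber \(\tau\) the number \(\ell_\tau(e_t)\) is an integer not exceeding \(\alpha(e_t)=1\). It equals \(1\) exactly when \(e_t\in\tau\).

Choose a chamber \(\sigma\) containing \(\one\). Let \(J_+\), \(J_0\), and \(J_-\) be the sets of indices \(t\) for which \(\ell_\sigma(e_t)\) is positive, zero, and negative. Since \(\sum_t\ell_\sigma(e_t)=\alpha(\one)\ge0\), Lemma~\ref{lem:count} with \(p=0\) gives
\begin{equation}\label{eq:minus}
 |J_-|\le|J_+|\le n.
\end{equation}

Note that \(\ell_\sigma\ne0\). Otherwise \(\sigma\perp M\) by Proposition~\ref{prop:M}, so that \(M=0\) and \(\alpha=0\), contradicting \(\alpha(e_1)=1\). Thus the subspace \(W\coloneqq\ell_\sigma^\perp\subseteq M^*\) has dimension at most \(n-1\).

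Write \(\bar c\in M^*\) for the image of \(c\in\RR^r\), and let \(C\subseteq W\) be the cone generated by the \(\bar e_t\) with \(t\in J_0\). For each chamber \(\tau\) adjacent to \(\sigma\), put \(\lambda_\tau\coloneqq\ell_\tau-\ell_\sigma\in M\). Then
\begin{equation}\label{eq:sigma}
 \sigma=\{c\in\RR^r_{\ge0}\mid\lambda_\tau(c)\le0\text{ for all }\tau\text{ adjacent to }\sigma\}.
\end{equation}

Let \(c\) be a non-negative combination of the \(e_t\) with \(t\in J_0\), and suppose that \(\lambda_\tau(c)\le0\) for all \(\tau\). Then \(c\in\sigma\) and \(\alpha(c)=\ell_\sigma(c)=0\), so \(\bar c=0\). By duality, the forms \(\lambda_\tau|_W\) and the polyhedral cone of forms which are non-positive on \(C\) together generate \(W^*\) as a cone. By Steinitz's theorem, this remains true if we keep only \(p\le2(n-1)\) of the chambers \(\tau\), say \(\sigma_1,\dots,\sigma_p\). Consequently, at each non-zero point of \(C\) some \(\lambda_{\sigma_j}\) is positive.

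Let \(t\in J_0\). As \(e_t\notin\sigma\), we have \(\bar e_t\ne0\) by~\eqref{eq:sigma}. So for some \(j\) we have \(\ell_{\sigma_j}(e_t)=\lambda_{\sigma_j}(e_t)>0\). This integer must be \(1\), so \(e_t\in\sigma_j\). Lemma~\ref{lem:count} now gives
\[
 |J_+|+|J_0|\le n+p\le3n-2.
\]
Together with~\eqref{eq:minus}, this shows that \(r\le4n-2\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Picard}]
(1) The toric boundary has \(n+\rk\Cl(Y)\) components.

(2) There are \(\rk\Cl(Y)+\rk Y\) Borel-invariant prime divisors on \(Y\). Each has a positive integer coefficient in Brion's anticanonical divisor. The construction of~\cite[Section~3.2]{GHP}, with \(\vartheta=0\), turns this divisor into an integral log Calabi-Yau boundary with the same coefficient sum. An integral log canonical boundary is reduced, so Theorem~\ref{thm:models} bounds that sum by \(4n-2\).

(3) By~\cite[Theorem~3.1]{Moraga}, \(\gamma(Y)\) is computed by a boundary \(D\) with at most \(R\) components of coefficient less than one, where \(R\) depends only on \(c\). Hence \(n+\rk\Cl(Y)\le d(D)+c\le4n-2+R+c\).
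\end{proof}

\section{The Carath\'eodory theorem for adjoint divisors}\label{sec:adjoint}
Let \(X\), \(L\), and \(B\) be as in Theorem~\ref{thm:adjoint}. We fix a canonical divisor, put \(N\coloneqq K_X+L\), and regard all spaces of sections as subspaces of \(\CC(X)\). We write \(A_X(w)\) for the log discrepancy of a divisorial valuation \(w\), with \(A_X(w)=0\) if \(w\) is trivial.

\subsection{Constructing a section with few poles}
The following lemma is in the spirit of the converse to the residue theorem of Griffiths and Harris~\cite{GH78}. It is the place where we need \(L\) to be Cartier.

We use this case of the vanishing theorem of Ambro and Fujino~\cite[Theorem~6.3]{Fujino}. If \(\pi\colon X'\to X\) is a morphism from a smooth projective variety and \(\Theta\) is a reduced snc divisor on \(X'\), then
\begin{equation}\label{eq:vanishing}
 H^1\big(X,\pi_*\omega_{X'}(\Theta)\otimes\OO_X(L)\big)=0.
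\end{equation}

\begin{lemma}\label{lem:residue}
Let \(\mathcal H\) be a finite set of prime divisors on \(X\), and let \(g_1,\dots,g_n\) be rational functions whose zeros and poles lie in \(\mathcal H\). Let \(w\) be a valuation of \(\CC(X)\) such that either
\begin{enumerate}
\item[(a)] \(w\) is trivial and \(g_1,\dots,g_n\) are algebraically independent, or
\item[(b)] \(w\) is divisorial, \(w(g_1)\ne0\), and \(g_2,\dots,g_n\) have value zero and algebraically independent residues.
\end{enumerate}
Then there are distinct \(F_1,\dots,F_n\in\mathcal H\) and a non-zero \(g\in H^0(X,N+F_1+\dots+F_n)\) with
\[
 w(\divv g+N)=-A_X(w).
\]
\end{lemma}

\begin{proof}
Compose \(w\) with a valuation of its residue field which gives the algebraically independent residues linearly independent values. We obtain a valuation \(\widetilde w\) for which \(\widetilde w(g_1),\dots,\widetilde w(g_n)\) are linearly independent over \(\QQ\). It has rational rank \(n\), so its centre on any projective model is a closed point. Let \(u\) be its centre on \(X\).

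The values \(\widetilde w(g_i)\) are combinations of the \(\widetilde w(F)\) with \(F\in\mathcal H\). We can therefore choose \(F_1,\dots,F_n\in\mathcal H\) with linearly independent values. These divisors all contain \(u\). Let \(q_i\) be a local equation at \(u\) of a Cartier multiple of \(F_i\), and put
\[
 \Omega\coloneqq\frac{dq_1}{q_1}\wedge\dots\wedge\frac{dq_n}{q_n}.
\]

Take a projective resolution \(\pi\colon X'\to X\) such that the reduced preimages
\[
 \Theta\coloneqq\pi^{-1}(F_1\cup\dots\cup F_n)\qquad\text{and}\qquad\Gamma\coloneqq\pi^{-1}(u)\subseteq\Theta
\]
are snc divisors. In case (b), we also arrange that \(w\) is a multiple of \(\ord_P\) for a prime divisor \(P\subset X'\). Near \(u\), the form \(\Omega\) is a section of \(\pi_*\omega_{X'}(\Theta)\).

Let \(p\in\Gamma\) be the centre of \(\widetilde w\) on \(X'\). At \(p\), each \(q_i\) is a unit times a monomial in the local equations of the components of \(\Theta\). Since the \(\widetilde w(q_i)\) are independent, \(n\) components pass through \(p\) and the matrix of exponents is invertible. Hence \(\Omega\) generates \(\omega_{X'}(\Theta)\) at \(p\).

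The quotient of \(\pi_*\omega_{X'}(\Theta)\) by \(\pi_*\omega_{X'}(\Theta-\Gamma)\) is supported at \(u\). Trivialise \(L\) near \(u\), and apply~\eqref{eq:vanishing} to \(\Theta-\Gamma\). We find a global section \(\eta\) of \(\omega_{X'}(\Theta+\pi^*L)\) such that, over a neighbourhood of \(u\), the difference \(\eta-\Omega\) is a section of \(\omega_{X'}(\Theta-\Gamma)\). As \(p\in\Gamma\), the section \(\eta\) does not vanish at \(p\). Let \(g\in H^0(X,N+\sum F_i)\) correspond to \(\eta\). This settles case (a).

In case (b), we have \(p\in P\). Moreover \(\widetilde w(g_1)\) is a rational combination of the \(\widetilde w(q_i)\), so some \(w(q_i)\) is non-zero and \(P\subseteq\Theta\). Thus \(\eta\), viewed as an \(L\)-valued form, has a pole of order exactly one along \(P\). This is the required equality.
\end{proof}

\subsection{Proof of the finiteness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
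Let \(H\) be a general member of a sufficiently ample linear system. Then \(B^+\coloneqq B+H\) is a log canonical boundary and \(N+B^+\) is big. Write \(B^+=\sum_{i=1}^rb_i^+E_i\) with all \(b_i^+>0\), and \(B=\sum b_iE_i\). For \(a\in\QQ^r\), put \(aE\coloneqq\sum a_iE_i\) and \(|a|\coloneqq\sum a_i\). Inequalities between vectors are meant coordinatewise.

\smallskip
\emph{Step 1: a Rees algebra.} Define
\[
 \mathcal S\coloneqq\{(m,a)\in\ZZ_{\ge0}\times\ZZ^r\mid0\le a\le mb^+\},\qquad V_{m,a}\coloneqq H^0(X,mN+aE),
\]
and, with indeterminates \(t,y_1,\dots,y_r\),
\[
 R\coloneqq\bigoplus_{(m,a)\in\mathcal S}V_{m,a}\,t^my^a.
\]
For \(0\le G\le B^+\) and small \(\varepsilon>0\), we have \(N+G=K_X+(1-\varepsilon)G+(L+\varepsilon G)\), where \((X,(1-\varepsilon)G)\) is klt and \(L+\varepsilon G\) is ample. So \(R\) is finitely generated, by the finite generation of multigraded adjoint rings~\cite[Corollary~1.1.9]{BCHM}.

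Let \(z\) be a further indeterminate, and let \(\widetilde R\) be the ring spanned by the elements
\[
 f\,t^my^az^{-k},\qquad\text{where }(m,a)\in\mathcal S,\quad0\le a'\le a,\quad f\in V_{m,a'},\quad k\le|a-a'|.
\]
It is the image, under \(u_i\mapsto y_i/z\), of the subring of \(R[u_1,\dots,u_r,z]\) spanned by the elements \(ft^my^{a'}u^ez^j\) with \((m,a'+e)\in\mathcal S\). By Gordan's lemma it is finitely generated. As generators we may take \(z\) and finitely many elements
\[
 h_j=f_j\,t^{m_j}y^{a_j}z^{-|a_j-a_j'|},\qquad0\ne f_j\in V_{m_j,a_j'},\quad0\le a_j'\le a_j.
\]
Since \(N+B^+\) is big, the fraction field of \(\widetilde R\) is \(\CC(X)(t,y,z)\).

Take \(m>0\) with \(mb\) integral, and a non-zero \(s\in V_{m,mb}\). We claim that
\[
 \xi\coloneqq s\,t^my^{mb}z^{nm-m|b|}
\]
is integral over \(\widetilde R\). Since \(\xi\in\widetilde R[z^{-1}]\), it suffices to prove \(v(\xi)\ge0\) for the valuation \(v\) of each component of \(\{z=0\}\) in the normalisation of \(\operatorname{Spec}\widetilde R\).

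Fix such a valuation, scaled so that \(v(z)=1\). Put \(w\coloneqq v|_{\CC(X)}\), \(\kappa\coloneqq v(t)\), and \(\mu_i\coloneqq v(y_i)\). Call \(h_j\) \emph{tight} if \(v(h_j)=0\). Normalisation is finite, so the residue field of \(v\) is algebraic over the field generated by the residues of the tight generators. Its transcendence degree is \(n+r+1\).

\smallskip
\emph{Step 2: monomials in the tight generators.} Let \(\mathcal G\) be the multiplicative group generated by the tight generators. The exponents of \(t,y,z\) define a homomorphism \(\mathcal G\to\ZZ^{r+2}\). Let \(e\) be the rank of its image. Its kernel lies in \(\CC(X)^*\), and the residues of the kernel generate a field of some transcendence degree \(e_0\). By Step~1,
\[
 e+e_0\ge n+r+1.
\]

If \(w\) is trivial, the exponents \((m',a,k)\) of elements of \(\mathcal G\) satisfy \(\kappa m'+\langle\mu,a\rangle+k=0\). Hence \(e=r+1\) and \(e_0=n\).

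If \(w\) is non-trivial, then \(e_0\le n-1\). Hence \(e=r+2\), \(e_0=n-1\), and \(w\) is divisorial. In this case \(\mathcal G\) contains an element \(g_1z^k\) with \(g_1\in\CC(X)^*\) and \(k\ne0\), so that \(w(g_1)\ne0\).

In both cases we obtain two facts:
\begin{enumerate}
\item[(i)] the pairs \((m_j,a_j)\) of the tight generators span \(\QQ^{r+1}\);
\item[(ii)] there are \(g_1,\dots,g_n\in\CC(X)^*\) satisfying (a) or (b) of Lemma~\ref{lem:residue}, each of which is a product \(\prod f_j^{k_j}\) over tight generators with \(\sum k_j(m_j,a_j)=0\).
\end{enumerate}

\smallskip
\emph{Step 3: the numbers \(\mu_i\).} Fix \(i\). By (i), some tight \(h_j\) has \(a_{j,i}<m_jb_i^+\). For large \(k\) we then have \(h_j^ky_iz^{-1}\in\widetilde R\). Therefore
\begin{equation}\label{eq:mu}
 \mu_i\ge1\qquad\text{for all }i.
\end{equation}
For a tight generator,
\[
 0=v\big(f_jt^{m_j}y^{a_j'}\big)+\sum_i(\mu_i-1)(a_{j,i}-a_{j,i}').
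\]
All terms on the right are non-negative, so all vanish.

Let \(f_*\) be the product of the \(f_j\), and let \(m_*\), \(a_*\), \(a_*'\) be the sums of the \(m_j\), \(a_j\), \(a_j'\), all taken over the tight generators. Let \(I\coloneqq\{i\mid a'_{*,i}<a_{*,i}\}\). We have shown that
\begin{equation}\label{eq:tight}
 v\big(f_*t^{m_*}y^{a_*'}\big)=0,\qquad\text{and}\qquad\mu_i=1\text{ for }i\in I.
\end{equation}

\smallskip
\emph{Step 4: the section with few poles.} For a tight generator, the divisor \(H_j\coloneqq\divv f_j+m_jN+a_j'E\) is effective and integral. Let \(\mathcal H\) consist of the components of these divisors and the \(E_i\) with \(i\in I\). A function as in (ii) has divisor
\[
 \sum_jk_j\big(H_j+(a_j-a_j')E\big),
\]
which is supported on \(\mathcal H\). So Lemma~\ref{lem:residue} applies, and provides \(F_1,\dots,F_n\) and \(g\).

Let \(\delta\in\{0,1\}^r\) be the indicator vector of those \(i\in I\) for which \(E_i\) is among \(F_1,\dots,F_n\). Then \(|\delta|\le n\) and \(F_1+\dots+F_n\le\delta E+\sum_jH_j\). Hence
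\[
 gf_*\in H^0\big(X,(m_*+1)N+(a_*'+\delta)E\big).
\]
Moreover \(a_*'+\delta\le a_*\le m_*b^+\). Thus \(gf_*t^{m_*+1}y^{a_*'+\delta}\) lies in \(\widetilde R\) and has non-negative value. By~\eqref{eq:tight}, this says that
\begin{equation}\label{eq:key}
 w(g)+\kappa\ge-|\delta|\ge-n.
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Since \((X,B)\) is log canonical,
\[
 w(\divv s+mN)\ge-m\,w(B)\ge-mA_X(w)=m\,w(\divv g+N).
\]
That is, \(w(s)\ge m\,w(g)\). By~\eqref{eq:mu} and~\eqref{eq:key},
\[
 v(\xi)\ge m\big(w(g)+\kappa+n\big)+m\sum_i(\mu_i-1)b_i\ge0.
\]
This proves the claim of Step~1.

An integral equation for \(\xi\) may be taken homogeneous in \(t,y,z\). It then reads
\begin{equation}\label{eq:integral}
 s^k+c_1s^{k-1}+\dots+c_k=0,\qquad c_j\in\sum_{\substack{0\le a'\le jmb\\|a'|\le njm}}V_{jm,a'}.
\end{equation}
Every homogeneous element of positive degree in the adjoint ring has a power in a degree \(m\) with \(mb\) integral. So the adjoint ring is integral over the stated subring. Being a finitely generated algebra, it is a finite module over it.
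\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Caratheodory}]
As in Step~1, \(N+B\) is \(\QQ\)-linearly equivalent to the log canonical divisor of a klt pair with big boundary. By the non-vanishing theorem~\cite[Theorem~D]{BCHM}, its stable base locus is a proper subset of \(X\).

Let \(x\) lie outside this locus. Choose \(m\) such that \(mB\) is integral and \(m(N+B)\) is Cartier with a section \(s\) not vanishing at \(x\). By~\eqref{eq:integral}, for some \(j\) a summand \(s'\in V_{jm,a'}\) of \(c_j\) does not vanish at \(x\) as a section of \(jm(N+B)\).

Put \(B'\coloneqq a'E/(jm)\). Then \(0\le B'\le B\) and \(d(B')\le n\). The zero divisor of \(s'\) is the sum of the effective divisors \(\divv s'+jm(N+B')\) and \(jm(B-B')\). Neither of them contains \(x\).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let \(X\) be a del Pezzo surface of degree one, and let \(X\to Y\) contract five exceptional curves, so that \(Y\) is the toric del Pezzo surface of degree six. The five image points lie in the torus. Let \(D\) be the toric boundary, and let \(\nu_1,\dots,\nu_6\) be the ray generators in cyclic order.

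Here \(\widehat Y=\mathbb A^6\), the subvariety \(Z\) is the origin, and \(w_c\) is the toric valuation given by \(\sum c_t\nu_t\). The number \(\alpha(c)\) is the norm of this vector, for the norm whose unit ball is the hexagon \(\operatorname{conv}(\nu_1,\dots,\nu_6)\). There are six chambers, and each contains \(\one\). For one of them,
\[
 \ell_\sigma=(1,1,0,-1,-1,0).
\]
Thus \(|J_+|=|J_0|=|J_-|=2\), and the bound \(4n-2=6\) is attained.

On \(X\) itself, every log Calabi-Yau boundary has coefficient sum at most \(K_X^2=1\), as in Fujita's example in~\cite[Section~3.4]{GHP}. So a bound for boundaries on \(X\) would not control those on \(Y\).
\end{example}

\begin{example}
Theorem~\ref{thm:models} fails for \(Y=X\) if \(X\) is not required to be Gorenstein, or not required to be \(\QQ\)-factorial.

For \(k\ge2\), the primitive vectors \((j,j^2-1)\) with \(|j|\le k\) are the vertices of a polygon with the origin in its interior. Its face fan gives a \(\QQ\)-factorial toric del Pezzo surface with \(2k+1\) boundary components.

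Now take the image of the cube \([0,1]^{n+1}\) in \(\RR^{n+1}/\RR\one\). This lattice polytope is reflexive, since its polar is the convex hull of the roots of type \(A_n\). Its face fan gives a Gorenstein toric Fano variety with \(2^{n+1}-2\) boundary components. The permutohedral variety is a small resolution of it, so the theorem also fails for smooth weak Fano varieties.
\end{example}

\begin{example}
Let \(X=\PP^n\), let \(L\) be a hyperplane, and let \(B\) be a sum of at least \(n\) general hyperplanes. For \(0\le B'\le B\), the divisor \(K_X+L+B'\) is pseudo-effective exactly when \(d(B')\ge n\). So the constant in Corollary~\ref{cor:Caratheodory} cannot be lowered.

No such constant exists if \(L\) is merely an ample \(\QQ\)-divisor. Let \(X\) be a smooth projective toric variety with toric boundary \(B\), and let \(L=\varepsilon A\) for an ample Cartier divisor \(A\). If \(K_X+L+B'\sim_\QQ\varepsilon A-(B-B')\) is pseudo-effective, then
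\[
 d(B-B')\le(B-B')\cdot A^{n-1}\le\varepsilon A^n.
\]
As \(\varepsilon\to0\), the least possible value of \(d(B')\) tends to \(n+\rho_X\), the right-hand side of~\eqref{eq:Shokurov}.
\end{example}

\end{document}
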